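# The two-weight problem for Skoda's division theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takakura proved a sharp form of Skoda's $L^2$ division theorem for pairs of weights that solve a certain system of ordinary differential equations. We determine all pairs of continuous weights, depending on $|g|$, for which the division estimate holds. The criterion is a Riccati inequality, and it is both necessary and sufficient. It follows that Takakura's right-hand weight, normalized to be as small as his system allows, is the least possible at every point, and that his concavity condition is necessary for it. We also obtain sharp estimates outside his class. For example, Skoda's inequality with the factor $(\log|g|^{-2})^{-\gamma}$, $\gamma>0$, inserted on both sides holds exactly when $\gamma<1$, with best constant $1+q/(\varepsilon(1-\gamma))$.

## 1. Introduction

Let $I\subset\mathbb R$ be an open interval, let $C,V:I\to(0,\infty)$ be continuous, and let $q\ge1$ be an integer. Consider the following data:

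- a pseudoconvex domain $\Omega\subset\mathbb C^n$ and a plurisubharmonic (psh) function $\phi$ on it;
- a nonzero $g\in\mathcal O(\Omega)^r$ with $\min(n,r-1)=q$, such that $\Phi=\log|g|^2$ takes values in $I$ wherever $g\neq0$.

We say that $\mathrm{Div}_q(C,V)$ holds if, for all such data, every $f\in\mathcal O(\Omega)$ for which the right side below is finite can be written as $f=\sum g_jF_j$ with $F\in\mathcal O(\Omega)^r$ and
$$
\int_\Omega C(\Phi)\,|F|^2e^{-q\Phi-\phi}\le\int_\Omega\bigl(C(\Phi)+qV(\Phi)\bigr)|f|^2e^{-(q+1)\Phi-\phi}.\tag{1}
$$

### Previous results

Skoda's theorem [S1] is the case $C=e^{-\varepsilon t}$, $V=C/\varepsilon$. It was extended to vector bundles in [S2, D1]. Varolin [V] used the twisted estimate of Ohsawa and Takegoshi [OT] to obtain a large family of further weights, without optimal constants.

The sharpest result I know is Takakura's [T1, Theorem A], which builds on the method of Błocki [B] and Guan–Zhou [GZ]. It gives $\mathrm{Div}_q(C,D)$, and a vector bundle version, whenever $C,D,S$ are smooth and positive with
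$$
D'=-C,\qquad (SD)'=-D,\qquad S'<0.\tag{2}
$$
Sharpness there means that equality occurs in some examples.

Among later papers, [T2] applies the case $C=e^{qt}$ to strong openness, and [J] treats singular metrics on compact Kähler manifolds. The converse theorems in [T1, LMNZ] concern the plurisubharmonicity of $\phi$. To my knowledge, no characterization of the valid pairs $(C,V)$ was known.

### Results

Call Lipschitz functions $(a,b)$ on a compact interval $J\subset I$ a **Riccati pair** for $C$ if, almost everywhere on $J$,
$$
(b-\ell a)'\ \ge\ \ell\,(b-\ell a)+C\,(b-\ell a)^2\qquad\text{for every constant }\ell\in\mathbb R.\tag{3}
$$
Equivalently,
$$
0\le a\le 1/C,\qquad b'\ge Cb^2,\qquad (a'+b-2Cab)^2\le4a(1-Ca)(b'-Cb^2).\tag{4}
$$

**Theorem 1.** *For each fixed $q\ge1$, the following are equivalent.*

**(D)** *$\mathrm{Div}_q(C,V)$ holds.*

**(R)** *For every compact interval $J\subset I$ and every $\lambda\in(0,1)$ there is a Riccati pair for $C$ on $J$ with $b\ge\lambda/V$.*

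**(H)** *For all smooth convex functions $U,\phi,v$ on an open interval, with $U$ taking values in $I$, and all real test functions $y$,*
$$
\int\frac{U''\,y^2}{V(U)}\,e^{\phi-v}\,dx\le\int\frac{y'^2+v''y^2}{C(U)}\,e^{\phi-v}\,dx .
$$

*In particular, (D) does not depend on $q$.*

Takakura's pairs are the special case $a=S/D$, $b=1/D$, in which both sides of the last inequality in (4) vanish.

The implication (R)⇒(D) holds in the full setting of [T1, Theorem A]. Let $(X,\omega)$ be a weakly pseudoconvex Kähler manifold of dimension $n$. Let $g:E\to Q$ be a generically surjective morphism of holomorphic vector bundles of ranks $r_E,r_Q$, with degeneracy locus $Z$. Let $h$ and $e^{-\varphi}$ be smooth metrics on $E$ and $\det Q$.

On $X\setminus Z$, let $K=\ker g$ and let $g^*$ be the orthogonal right inverse of $g$. Write $e^{-\varphi-\Phi}$ for the metric on $\det Q$ induced by $h$, and assume that $\Phi$ takes values in $I$. Fix $k\geq 0$ with $q=\min(n-k,r_E-r_Q)\ge1$, and put
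$$
\vartheta=\operatorname{Tr}_{K^\perp}(i\Theta_E)-i\partial\bar\partial\varphi,\qquad \Xi=i\Theta_E|_K+q\,\vartheta .
$$
Scalar forms are tensored with the identity, and $\ge_q$ denotes inequality on tensors of rank at most $q$.

**Theorem 2.** *Let $S:I\to[0,\infty)$ be nonincreasing and $1$-Lipschitz. Assume that*
$$
\Xi\ge_q0,\qquad S(\Phi)\,\Xi+\vartheta\ge_q0\qquad\text{on }X\setminus Z,\tag{5}
$$
*and that (R) holds with pairs satisfying $a\ge Sb$. Let $f$ be a $\bar\partial$-closed $Q$-valued $(n,k)$-form in $L^2_{\rm loc}$ for which the right side below is finite. Then there is a $\bar\partial$-closed $E$-valued $(n,k)$-form $F$ on $X\setminus Z$ with $gF=f$ and*
$$
\int C(\Phi)|F|^2e^{-q\Phi}dV_\omega\le\int\bigl(C(\Phi)+qV(\Phi)\bigr)|g^*f|^2e^{-q\Phi}dV_\omega .
$$
*One can take $F$ locally square integrable and $\bar\partial$-closed on all of $X$ if $k=0$, or if $\liminf_{t\to-\infty}e^{-qt}C(t)>0$.*

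We check in §2 that the hypotheses of [T1, Theorem A] imply these. For $k>0$, [T1] asserts the extension across $Z$ without the last proviso. The usual removable singularity lemma requires local square integrability, which the proviso supplies.

Put $C_1(t)=\int_t^{\sup I}C$ and $C_2(t)=\int_t^{\sup I}C_1$.

**Corollary 3.**

*(a) If $\mathrm{Div}_q(C,V)$ holds, then $V(t)\ge C_1(t)$ for every $t\in I$.*

*(b) Suppose that $C_1$ is finite. Then $\mathrm{Div}_q(C,C_1)$ holds if and only if $C_2$ is finite and log-concave.*

**Corollary 4.** *Let $\varepsilon,\gamma>0$. For data with $|g|<1$, put*
$$
w=|g|^{-2(q+\varepsilon)}\bigl(\log|g|^{-2}\bigr)^{-\gamma}e^{-\phi}.
$$
*Division with the estimate $\int|F|^2w\le A\int|f|^2|g|^{-2}w$ is possible for all such data if and only if*
$$
\gamma<1\qquad\text{and}\qquad A\ge1+\frac{q}{\varepsilon(1-\gamma)} .
$$

No triple (2) dominates the estimate of Corollary 4, whatever the constant $A$ (see §6).

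The sufficiency proof follows Skoda, Varolin and Takakura, keeping all the freedom in the twisted estimate. In our notation, Varolin's right-hand weight corresponds to $1/a+q/b$, while ours is the smaller $C+q/b$.

The main new point is necessity. It shows that no method can give an estimate of the form (1), valid for all data, beyond those given by (R). It uses only bounded domains with $n=2q+1$ and $r=q+1$. Necessity is not claimed for a fixed domain, nor for the extra constraint $a\ge Sb$ in Theorem 2. The form of the criterion is analogous to the Bessel pairs of [GM] for Hardy inequalities.

## 2. Riccati pairs

Put $\kappa=1/C$ and consider the quadratic form on $\mathbb R^3$
$$
\mathcal Q_{a,b,\kappa}(\zeta)=b'\zeta_0^2+(b+a')\zeta_0\zeta_1+(b-a')\zeta_0\zeta_2+a\zeta_1^2+(\kappa-a)\zeta_2^2 .
$$
With $\rho=b-\ell a$ we have
$$
\mathcal Q(1,p-\ell,p)=\rho'-\ell\rho+2p\rho+\kappa p^2.
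$$
Minimizing over $p$ shows that (3) is equivalent to $\mathcal Q\ge0$. Note that $\mathcal Q$ is linear in $(a,b,\kappa)$.

**Lemma 5.** *If (R) holds, then for all $t\in I$ and $\ell\ge0$,*
$$
\frac1{V(t)}\le\Bigl(\int_t^{\sup I}C(s)e^{\ell(s-t)}ds\Bigr)^{-1}+\frac{\ell}{C(t)} .\tag{6}
$$

*Proof.* Take a pair on $[t,t_1]$ with $b\ge\lambda/V$. By (3), the function $u(s)=(b-\ell a)(s)\,e^{-\ell(s-t)}$ satisfies $u'\ge Ce^{\ell(s-t)}u^2$. If $u(t)>0$, integrating $-(1/u)'$ gives
$$
u(t)\le\Bigl(\int_t^{t_1}C(s)e^{\ell(s-t)}ds\Bigr)^{-1}.
$$
This is also true if $u(t)\le 0$. Now use $a\le1/C$, and let $\lambda\to1$ and $t_1\to\sup I$. ∎

### Comparison with Takakura's hypotheses

Given (2), we have $S'=SC/D-1\in(-1,0)$. So $a=S/D$ and $b=1/D$ satisfy
$$
a=Sb,\qquad 0<Ca<1,\qquad b'=Cb^2,\qquad a'+b-2Cab=0.
$$
Thus (R) holds with $V=D$.

The curvature assumptions in [T1] are $i\Theta_E\ge_q0$ and
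$$
i\Theta_E\ge_q\frac{m}{1+mr_Q}\,i\partial\bar\partial\varphi\qquad\text{for } m=q+1/S(\Phi).
$$
By convexity, the latter also holds for $m=q$. Restricting to $K$ and taking the trace over $K^\perp$ gives $i\Theta_E|_K+m\vartheta\ge_q0$ for both values of $m$. This is (5).

## 3. Sufficiency

### 3.1. Standard facts

Let $\beta$ be the second fundamental form of $K$, and put $\theta=\operatorname{Tr}(i\beta\wedge\beta^*)\ge0$. The form $\xi=\bar\partial(g^*f)$ is $K$-valued and $\bar\partial$-closed on $X\setminus Z$.

For a $K$-valued $(n,k+1)$-form $\alpha$, write $\Theta[\alpha]=\langle[\Theta,\Lambda]\alpha,\alpha\rangle$. This is nonnegative when $\Theta\ge_q0$. The Gauss–Codazzi formulas and Skoda's inequality give, for any Kähler metric on the base ([S2], [D2, Ch. VII–VIII]),
$$
i\partial\bar\partial\Phi=\theta+\vartheta,\qquad i\Theta(K,he^{-q\Phi})\ge_q\Xi,\qquad|\langle\xi,\alpha\rangle|^2\le q\,|g^*f|^2\,\theta[\alpha].\tag{7}
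$$

We use the twisted a priori inequality [OT, GZ]. For smooth $\eta,\mu>0$ and compactly supported smooth $\alpha$ with values in a bundle of curvature $\Theta$,
$$
\int\bigl(\eta\, i\Theta-i\partial\bar\partial\eta-\mu^{-1}i\partial\eta\wedge\bar\partial\eta\bigr)[\alpha]\le\|\sqrt{\eta+\mu}\,\bar\partial^*\alpha\|^2+\|\sqrt\eta\,\bar\partial\alpha\|^2 .\tag{8}
$$

We also use three facts from [D1]:

- If $X'\Subset X$ is a sublevel set of the psh exhaustion, then $X'\setminus Z$ has a complete Kähler metric.
- For an $(n,k)$-form $u$, the density $|u|^2_\omega dV_\omega$ does not increase when $\omega$ increases.
- An $L^2_{\rm loc}$ form that is $\bar\partial$-closed off a proper analytic subset is $\bar\partial$-closed.

### 3.2. Proof of Theorem 2

Fix such an $X'$, and put
$$
Y=X'\setminus Z,\qquad d\mathfrak m=|g^*f|^2e^{-q\Phi}dV_\omega.
$$
Fix $\lambda\in(0,1)$ and $J=[t_0,t_1]\subset I$ with $\Phi<t_1$ on $Y$. If $Z=\emptyset$, take also $t_0<\inf_Y\Phi$; the extension to $t<t_0$ below is then not needed. If $Z\ne\emptyset$, then $\inf I=-\infty$.

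By (6) with $\ell=0$, the function $V$ has a positive lower bound on $I\cap(-\infty,t_1]$. Hence $\mathfrak m(Y)<\infty$.

**Step 1: the coefficients.** Take a Riccati pair on $J$ with $b\ge\lambda/V$ and $a\ge Sb$. Put $\kappa=1/C$ on $J$, and $b_0=b(t_0)$. For a large parameter $L$ and $t<t_0$, define
$$
b(t)=\tfrac{b_0}{2}\,(1+e^{t-t_0})\min\{1,(t+L+1)_+\},\qquad a(t)=a(t_0)+\int_t^{t_0}b,
$$
$$
\kappa(t)=a(t)+2b_0\,e^{t_0-\max(t,-L-1)} .
$$
For $t<t_0$ we have $b+a'=0$ and $b'(\kappa-a)\ge b^2$, so $\mathcal Q\ge0$. Since $b$ is nondecreasing, we also have
$$
a(t)\ge b(t)\bigl(S(t_0)+t_0-t\bigr)\ge S(t)b(t).
$$

Convolve $a,b,\kappa$ with a mollifier supported in $[0,\delta]$, add $\delta$ to $\kappa$, and keep the same names. The inequality $\mathcal Q\ge0$ persists by linearity. The inequality $a\ge Sb$ persists because $S$ is nonincreasing. Moreover $0<a<\kappa$: before smoothing, $a$ could not vanish on a subinterval of $J$, since $\mathcal Q\ge0$ would force $b=0$ there.

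For small $\delta<1$, chosen independently of $L$, we have
$$
b\ge\lambda^2/V\ \text{ on }J,\qquad b\ge b_0/2\ \text{ on }[1-L,t_0].
$$
Also $\kappa\le\kappa_\infty$, where $\kappa_\infty$ is the function obtained for $L=\infty$. It satisfies
$$
1/\kappa_\infty\ge\lambda C\ \text{ on }[t_0+\delta,t_1],\qquad 1/\kappa_\infty\ge ce^t\ \text{ on }(-\infty,t_1]\tag{9}
$$
for some $c>0$.

Define $\chi$ by $\chi'=(b+a')/(2a)$ and $\chi(t_0)=0$. It vanishes for $t\le t_0$ and does not depend on $L$. Put
$$
\eta=ae^{-\chi},\qquad \mu=(\kappa-a)e^{-\chi}.
$$
These are smooth, positive and bounded. Direct computation gives
$$
\eta'=\tfrac12(a'-b)e^{-\chi},\qquad\eta\chi'-\eta'=be^{-\chi},
$$
$$
\eta\chi''-\eta''-\frac{\eta'^2}{\mu}=e^{-\chi}\Bigl(b'-\frac{(b+a')^2}{4a}-\frac{(b-a')^2}{4(\kappa-a)}\Bigr)\ge0 .
$$
The last inequality is $\mathcal Q\ge0$.

Compose all these functions with $\Phi$, and give $K$ the metric $he^{-q\Phi-\chi}$. By (7), the curvature form in (8) is
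$$
\ge_q\ e^{-\chi}(a\,\Xi+b\,\vartheta+b\,\theta)\ \ge_q\ be^{-\chi}\theta ,\tag{10}
$$
because $a\Xi+b\vartheta=(a-Sb)\Xi+b(S\Xi+\vartheta)$.

**Step 2: solving $\bar\partial$.** The form $\vartheta$ is bounded on $Y$. Adding $i\partial\bar\partial\Phi$ and a large multiple of $\omega$ to a complete Kähler metric, we get a complete Kähler metric $\hat\omega\ge\theta$ on $Y$.

Work with $\omega_\epsilon=\omega+\epsilon\hat\omega$. By (7) and $\mathfrak m(Y)<\infty$, we have $\xi\in L^2$. Let $\xi_L=1_{\{\Phi\ge1-L\}}\xi$, and let $\Pi$ be the orthogonal projection onto $\ker\bar\partial$.

The metric is complete and $\eta,\mu$ are bounded. So the inequality given by (8) and (10) extends to $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$. Apply it to $\Pi\alpha$, where $\alpha$ is a test form, and note that $\bar\partial^*\Pi\alpha=\bar\partial^*\alpha$. By (7) and Cauchy–Schwarz,
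$$
|(\Pi\xi_L,\alpha)|^2=|(\xi_L,\Pi\alpha)|^2\le\Bigl(q\int_{Y\cap\{\Phi\ge1-L\}}\frac{d\mathfrak m}{b}\Bigr)\,\|\sqrt{\kappa e^{-\chi}}\;\bar\partial^*\alpha\|^2 .
$$
The Hahn–Banach theorem gives a $K$-valued form $u$ with $\bar\partial u=\Pi\xi_L$ and
$$
\int_Y\frac{|u|_h^2}{\kappa_\infty}e^{-q\Phi}dV_{\omega_\epsilon}\le\frac q{\lambda^2}\int V(\Phi)\,d\mathfrak m+\frac{2q}{\lambda}V(t_0)\,\mathfrak m\bigl(Y\cap\{\Phi<t_0\}\bigr).\tag{11}
$$
As $L\to\infty$, we have $\Pi\xi_L\to\xi$ in $L^2$. Take weak limits as $L\to\infty$, and then as $\epsilon\to0$. We obtain a solution of $\bar\partial u=\xi$ that satisfies (11) for $\omega$.

By (9) and $q\ge1$, the form $g^*f-u$ is square integrable on $X'$. It is therefore $\bar\partial$-closed on $X'$.

**Step 3: the limit.** If $Z=\emptyset$, the last term of (11) is zero. Otherwise choose $t_0\le-N$ with $V(t_0)\le2\inf_{t\le-N}V(t)$. Then
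$$
V(t_0)\,\mathfrak m(\{\Phi<t_0\})\le2\int_{\{\Phi<-N\}}V(\Phi)\,d\mathfrak m\longrightarrow0\qquad(N\to\infty).
$$
Let $X'\uparrow X$, $\lambda\to1$ and $N\to\infty$. By (9) and (11), a subsequence of the forms $u$ converges weakly in $L^2_{\rm loc}(X\setminus Z)$. The limit solves $\bar\partial u=\xi$ and satisfies
$$
\int C(\Phi)|u|^2e^{-q\Phi}dV_\omega\le q\int V(\Phi)\,d\mathfrak m .
$$
Put $F=g^*f-u$. Since $|F|^2=|g^*f|^2+|u|^2$, this is the required estimate.

If $k=0$, the approximating forms are holomorphic across $Z$ and locally uniformly bounded off $Z$. By the maximum principle they are locally uniformly bounded on $X$, so $F$ is holomorphic on $X$. Under the other proviso, the estimate shows that $F\in L^2_{\rm loc}(X)$, so $\bar\partial F=0$ on $X$. ∎

### 3.3. Proof of (R)⇒(D)

Exhaust $\Omega$ by relatively compact pseudoconvex domains carrying smooth psh functions $\phi_j\downarrow\phi$. Apply Theorem 2 with $k=0$ and $S=0$ to $E=\mathcal O^r$ with metric $e^{-\phi_j}|\cdot|^2$, taking $Q=\mathcal O$ and $\varphi=\phi_j$. Then
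$$
\Phi=\log|g|^2,\qquad \vartheta=0,\qquad \Xi=i\partial\bar\partial\phi_j.
$$
Pass to the limit as in Step 3. ∎

## 4. Proof of (D)⇒(H)

Assume $\mathrm{Div}_q(C,V)$. We construct branched covers on which $\log|g|^2$ uniformly approximates a prescribed psh function, and then divide multiples of the Wronskian of $g$.

### 4.1. The covers

The approximation of the ball by homogeneous polynomial polyhedra with as many polynomials as variables is due to Bloom–Levenberg–Lyubarskii [BLL] in dimension two and to Rashkovskii–Zakharyuta [RZ] in general. Here is a short proof of the version we need.

**Lemma 6.** *For all large $M$ there is a homogeneous polynomial map $R:\mathbb C^{q+1}\to\mathbb C^{q+1}$ of degree $M$ with*
$$
M^{-(q+1)^2}|w|^M\le|R(w)|\le M^q|w|^M .
$$

*Proof.* Let $R(w)=Aw^{\otimes M}$, where $A:\operatorname{Sym}^M\mathbb C^{q+1}\to\mathbb C^{q+1}$ has independent standard complex Gaussian entries in orthonormal bases. We have $\mathbb E\|A\|^2\le(q+1)(M+1)^q$. So $\|A\|\le M^q$ with probability tending to $1$, and in that case $R$ is $M^{q+1}$-Lipschitz on the unit ball.

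Put $s=M^{-(q+1)^2}$. Choose $O((sM^{-q-1})^{-2q})$ unit vectors such that every unit vector is within $sM^{-q-1}$ of a unimodular multiple of one of them. At each chosen vector, $|R|<2s$ has probability $O(s^{2q+2})$. These probabilities sum to $O(s^2M^{2q(q+1)})=o(1)$. Hence with positive probability $s\le|R|\le M^q$ on the unit sphere. ∎

On $\mathbb C^q$ put $x=z_1+\bar z_1$. Let
$$
U(x)=\max_i(\alpha_ix+c_i)
$$
be convex and piecewise affine. We list its finitely many pieces by increasing slope, with none redundant. Let $\Delta$ be an open rectangle in the $z_1$-plane, with sides parallel to the axes, such that $U(\overline\Delta)\subset I$. Choose $t_1\in I$ with $t_1>\max_{\overline\Delta}U$. Set
$$
B=\Delta\times\{|z_j|^2<e^{t_1},\ 2\le j\le q\},\qquad\Psi_0=\max\bigl(U(x),\log|z_2|^2,\dots,\log|z_q|^2\bigr).
$$
Then $\Psi_0(\overline B)$ is a compact subset of $I$. For $q=1$, read $B=\Delta$ and $\Psi_0=U$.

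Put $e_i=\exp(\alpha_iz_1+c_i/2)$ and
$$
P(z)=\Bigl(\sum_{i\text{ even}}e_i^M,\ \sum_{i\text{ odd}}e_i^M,\ z_2^M,\dots,z_q^M\Bigr).
$$
Only consecutive indices can tie for the maximum of $|e_i|$. So near any point, a maximal term dominates the other terms of its parity exponentially. Hence $\frac1M\log|P|^2\to\Psi_0$ locally uniformly.

By Sard's theorem, $G(z,w)=R(w)-P(z)$ has a regular value $c$ with $|c|\le e^{-M^2}$. Then
$$
X_M=\{G=c\}\subset\mathbb C^{2q+1}
$$
is a Stein manifold of dimension $q$. The projection $\pi:X_M\to\mathbb C^q$ is a finite branched cover, say of degree $d_M$.

On $X_M$ put $g=w=(g_0,\dots,g_q)$, $\Psi=\log|g|^2$ and $\theta=i\partial\bar\partial\Psi$. By Lemma 6,
$$
\Psi-\Psi_0\circ\pi\to0\quad\text{uniformly over compact subsets of }\mathbb C^q.\tag{12}
$$
In particular, for large $M$ the function $\Psi$ maps the closure of $X=\pi^{-1}(B)$ into $I$.

**The estimate (1) holds on $X$**, for holomorphic $q$-forms $f$ and $F_j$. Indeed, $dG$ has a holomorphic right inverse $N$ along the Stein manifold $X_M$. For a small ball $\mathbb B\subset\mathbb C^{q+1}$ centered at $0$, the map $(p,\zeta)\mapsto p+N(p)\zeta$ identifies $X\times\mathbb B$ with a bounded pseudoconvex open set in $\mathbb C^{2q+1}$.

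Read for forms of top degree, (1) is invariant under biholomorphisms. Apply it on each component to $f\wedge d\zeta$, with $g$ and $\phi$ pulled back from $X$. Then restrict the solution to $\zeta=0$ and use the submean inequality in $\zeta$.

### 4.2. The dual inequality

Let $\tau$ be a polynomial in $z_1$. Let $\phi(z_1)$ be smooth and subharmonic near $\overline\Delta$.

**Lemma 7.** *For every $y\in C_c^\infty(X)$,*
$$
2\operatorname{Re}\int_X\tau\bar y\,\theta^q\le\int_XV(\Psi)e^{-\phi}|\tau|^2\theta^q+\int_X\frac{e^{\phi}}{C(\Psi)}\,i\partial y\wedge\overline{\partial y}\wedge\theta^{q-1}.\tag{13}
$$

*Proof.* Let
$$
W=\sum_j(-1)^jg_j\,dg_0\wedge\dots\wedge\widehat{dg_j}\wedge\dots\wedge dg_q .
$$
With $|W|^2=i^{q^2}W\wedge\overline W$, we have $\theta^q=q!\,|g|^{-2q-2}|W|^2$. Components of $X$ on which $W\equiv0$ can be discarded.

Divide $f=\tau W$ with the estimate (1), and put $u_j=F_j-f\bar g_j/|g|^2$. Then $\sum g_ju_j=0$. By orthogonality,
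$$
\int C(\Psi)|u|^2|g|^{-2q}e^{-\phi}\le q\int V(\Psi)|\tau|^2|W|^2|g|^{-2q-2}e^{-\phi}.\tag{14}
$$

Where $W\ne0$, define the $(1,0)$-form
$$
\sigma=\sum_j\frac{u_j}{W}\,dg_j=\sum_j\frac{F_j}{W}\,dg_j-\tau\,\partial\Psi .
$$
The second expression gives $i\bar\partial\sigma=\tau\theta$.

At such a point, after a unitary change of $g$, the functions $s_j=g_j/g_0$ for $1\le j\le q$ are coordinates centered at the point. We have
$$
W=g_0^{q+1}ds_1\wedge\dots\wedge ds_q,\qquad\sigma=g_0\sum_{j\ge1}\frac{u_j}{W}\,ds_j .\tag{15}
$$
At the point itself, $u_0=0$ and $\theta=i\sum ds_j\wedge d\bar s_j$. Hence
$$
i\sigma\wedge\bar\sigma\wedge\theta^{q-1}=(q-1)!\,|g|^{-2q}|u|^2,
$$
and (14) becomes
$$
\int C(\Psi)e^{-\phi}\,i\sigma\wedge\bar\sigma\wedge\theta^{q-1}\le\int V(\Psi)e^{-\phi}|\tau|^2\theta^q .\tag{16}
$$

The form $\sigma\wedge\theta^{q-1}$ extends smoothly across $\{W=0\}$. To see this, we may assume locally that $g_0\ne0$. The formulas (15) remain valid, and $\theta$ is a smooth combination of the forms $ds_j\wedge d\bar s_l$. So each $ds_j\wedge\theta^{q-1}$ is a smooth multiple of $W$, which cancels the denominator.

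Stokes' theorem now gives
$$
\int\tau\bar y\,\theta^q=\int i\sigma\wedge\overline{\partial y}\wedge\theta^{q-1}.
$$
Cauchy–Schwarz and (16) yield (13). ∎

### 4.3. Passing to one variable

Put $T_M^j=d_M^{-1}\pi_*\theta^j$. On any bounded open set these are closed positive currents for large $M$. We claim that
$$
T_M^j\to(i\partial\bar\partial\Psi_0)^j\quad\text{weakly}.
$$
This is clear for $j=0$. Suppose it holds for $j$. By (12) and the continuity of $\Psi_0$,
$$
d_M^{-1}\pi_*(\Psi\theta^j)\to\Psi_0\,(i\partial\bar\partial\Psi_0)^j.
$$
Applying $i\partial\bar\partial$ proves the claim for $j+1$.

Let $T=(i\partial\bar\partial\Psi_0)^{q-1}$. Where $\Psi_0>U$, the function $\Psi_0$ is locally a pluriharmonic function plus a function of $q-2$ ratios $z_j/z_{j_0}$. So $T=0$ there. Thus $T$ is supported in $\{\Psi_0=U\}$, and the projection $\mathrm{pr}$ to the $z_1$-plane is proper on this set.

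The closed current $\mathrm{pr}_*T$ has degree zero, so it is a constant $c_*$. We have $c_*>0$. This is trivial for $q=1$. For $q\ge2$, over a strip where $U$ is affine, $T$ is the pullback under $(z_j/e_i)_{j\ge2}$ of the Monge–Ampère measure of $\max(0,\log|\zeta_2|^2,\dots,\log|\zeta_q|^2)$, which has positive mass. Also
$$
\mathrm{pr}_*(i\partial\bar\partial\Psi_0)^q=i\partial\bar\partial\,\mathrm{pr}_*(UT)=c_*\,i\partial\bar\partial U .
$$

Let $y\in C_c^\infty(\Delta)$. Multiply it by a cutoff in $(z_2,\dots,z_q)$ so that the product is supported in $B$, with the cutoff equal to $1$ near $\operatorname{supp}T\cap\mathrm{pr}^{-1}(\overline\Delta)$. Use the product in (13), divide by $d_M$, and let $M\to\infty$. For the term containing $V$, the upper limit is at most the integral of the limit measure over $\overline B$. Writing $z=z_1$, we obtain
$$
2\operatorname{Re}\int\tau\bar y\,U_{z\bar z}\le\int_{\overline\Delta}V(U)e^{-\phi}|\tau|^2\,U_{z\bar z}+\int\frac{|y_z|^2}{C(U)}e^{\phi}.
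$$

In $\overline\Delta$, the measure $U_{z\bar z}$ is carried by finitely many disjoint vertical segments. By Mergelyan's theorem, polynomials $\tau$ approximate $ye^\phi/V(U)$ uniformly on them. Therefore
$$
\int\frac{|y|^2}{V(U)}e^\phi\,U_{z\bar z}\le\int\frac{|y_z|^2}{C(U)}e^\phi .\tag{17}
$$
By uniform approximation, (17) also holds for smooth convex $U(x)$. From now on $U$ is smooth, so $U_{z\bar z}=U''$.

### 4.4. Introducing $v$

Let $H\not\equiv0$ be entire, let $N\ge1$ be an integer, and put $s=1-1/N$. In (17), replace
$$
\phi\ \text{ by }\ \phi+s\log(|H|^2+\delta),\qquad y\ \text{ by }\ yH(|H|^2+\delta)^{-s}.
$$
The integrands are bounded by a constant times $(|H|^2+|H'|^2)|H|^{-2s}$, which is locally integrable. As $\delta\to0$, the right integrand tends to
$$
\frac{e^\phi}{C(U)}\,|H|^{2/N}\Bigl|y_z+\frac{yH'}{NH}\Bigr|^2.
$$
With $\Gamma=|H|^{2/N}$, the limiting inequality is
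$$
\int\frac{U''|y|^2\,\Gamma}{V(U)}e^\phi\le\int\frac{e^\phi}{C(U)}\Bigl(\Gamma|y_z|^2+2\operatorname{Re}(y\,\overline{y_z}\,\Gamma_z)+|y|^2\Gamma_{z\bar z}\Bigr).\tag{18}
$$
The derivatives of $\Gamma$ here agree with its distributional derivatives. Indeed, $\Gamma$ is continuous and subharmonic, so its Laplacian has no atoms.

When subharmonic functions converge in $L^1_{\rm loc}$, their gradients converge in $L^1_{\rm loc}$ and their Laplacians converge weakly as measures. So (18) passes to such limits of $\Gamma$.

If $v=\max_i(\alpha_i'x+c_i')$ is piecewise affine and $H=\sum_ie^{N(\alpha_i'z+c_i'/2)}$, then $|H|^{2/N}\to e^v$ almost everywhere and locally boundedly. Hence (18) holds for $\Gamma=e^v$. By a second limit, it holds for $\Gamma=e^v$ with any smooth convex $v$. Replacing $y$ by $ye^{-v}$ gives
$$
\int\frac{U''|y|^2}{V(U)}e^{\phi-v}\le\int\frac{|y_z|^2+v''|y|^2}{C(U)}e^{\phi-v}.
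$$

Finally, take $\phi=\phi(x)$ and test functions $y(x)\rho(\operatorname{Im}z/L)$, where $\rho$ is a fixed real cutoff and the rectangle is tall enough. Dividing by $L$ and letting $L\to\infty$ gives (H). ∎

## 5. Proof of (H)⇒(R)

In this section a dot denotes $d/dt$.

**Lemma 8.** *Assume (H). Let $(m_{ij})_{0\le i,j\le2}$ be a real symmetric positive semidefinite matrix of measures, and let $\nu$ be a positive measure, all compactly supported in $I$. Suppose that, as distributions,*
$$
\dot m_{00}=m_{01}+m_{02}+\nu,\qquad\dot m_{02}-\dot m_{01}=m_{22}-m_{11}.\tag{19}
$$
*Then $\int d\nu/V\le\int dm_{22}/C$.*

*Proof.* The hypotheses are preserved by mollification, so we may assume that all the measures have smooth densities. Add a constant $\epsilon>0$ to $m_{00}$. This preserves (19) and positivity. On $I$ define
$$
y=\exp\int\frac{m_{02}}{m_{00}}\,dt,\qquad\psi=\int\frac{m_{02}-m_{01}}{m_{00}}\,dt,\qquad G=y^2e^{-\psi},\qquad p=\frac{m_{00}}G .
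$$
Then $\dot G/G=(m_{01}+m_{02})/m_{00}$. So (19) gives $G\dot p=\nu\ge0$.

Introduce the variable $x$ by $dx=dt/p$, and write $t=U(x)$. Primes denote $d/dx$. Since $U'=p$, the function $U$ is convex. We have
$$
GU''dx=\nu\,dt,\qquad y'^2e^{-\psi}dx=\frac{m_{02}^2}{m_{00}}\,dt,\qquad\psi'=\frac{m_{02}-m_{01}}G .
$$
Differentiating the last identity and using (19),
$$
G\psi''dx=\Bigl(m_{22}-\frac{m_{02}^2}{m_{00}}\Bigr)dt-\Bigl(m_{11}-\frac{m_{01}^2}{m_{00}}\Bigr)dt .
$$
Both brackets are nonnegative. Hence $\psi=v-\phi$, where $v$ and $\phi$ are smooth and convex in $x$ and
$$
Gv''dx=\Bigl(m_{22}-\frac{m_{02}^2}{m_{00}}\Bigr)dt.
$$

Choose $\rho\in C_c^\infty(I)$, independent of $\epsilon$, equal to $1$ near the supports of the original densities. Applying (H) to $\rho y$ gives
$$
\int\frac\nu V\,dt\le\int\frac{m_{22}}C\,dt+\epsilon\int\frac{\dot\rho^2}C\,dt .
$$
Let $\epsilon\to0$. ∎

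Now fix $J$ and $\lambda\in(0,1)$. Let $\mathrm{Sym}_3$ be the space of real quadratic forms on $\mathbb R^3$. In the Banach space of continuous maps $J\to\mathrm{Sym}_3\oplus\mathbb R$, consider the affine subspace
$$
\mathcal A=\bigl\{(\mathcal Q_{a,b,1/C},\ b-\lambda/V):\ a,b\in C^\infty(\mathbb R)\bigr\}.
$$
It suffices to show that $\mathcal A$ meets the open convex cone of maps whose two components are everywhere strictly positive.

Suppose it does not. The Hahn–Banach theorem gives a nonzero functional that is nonnegative on the cone and nonpositive on $\mathcal A$. It is represented by a positive semidefinite matrix of measures $(m_{ij})$ and a positive measure $\nu$ on $J$. Thus for all $a,b$,
$$
\int\Bigl[\dot b\,m_{00}+(b+\dot a)m_{01}+(b-\dot a)m_{02}+a\,m_{11}+\Bigl(\frac1C-a\Bigr)m_{22}+\Bigl(b-\frac\lambda V\Bigr)\nu\Bigr]\le0 .
$$
The part that is linear in $(a,b)$ must vanish, and this is exactly (19). The remaining part gives
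$$
\int\frac{dm_{22}}{C}\le\lambda\int\frac{d\nu}{V}.
$$

Since $\lambda<1$, Lemma 8 forces $\nu=m_{22}=0$. Integrating the second equation of (19) gives $m_{11}=0$. By positivity, all off-diagonal entries vanish. Then $\dot m_{00}=0$, and $m_{00}=0$ because its support is compact. So the functional is zero, a contradiction. This completes the proof of Theorem 1. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 3.** Part (a) is (6) with $\ell=0$.

For (b), note that log-concavity of $C_2$ means $CC_2\le C_1^2$. If this holds, then $a=C_2/C_1^2$ and $b=1/C_1$ satisfy (4), and Theorem 1 applies.

Conversely, put $V=C_1$ in (6) and use $e^{\ell(s-t)}\ge1+\ell(s-t)$. This gives
$$
\frac1{C_1}\le\frac1{C_1+\ell C_2}+\frac\ell C\qquad(\ell>0).
$$
Letting $\ell\to0$ shows first that $C_2$ is finite. After rearranging and dividing by $\ell$, it also shows that $CC_2\le C_1^2$. ∎

Our standing assumption $V>0$ loses nothing. If (1) holds for a real continuous $V$ with $C+qV>0$, it also holds for $\max(V,\epsilon)$. Part (a) then forces $V\ge C_1>0$.

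**Proof of Corollary 4.** Here $I=(-\infty,0)$, $C(t)=e^{-\varepsilon t}|t|^{-\gamma}$ and $V=KC$, where $A=1+qK$. By the preceding remark we may assume $K>0$.

If $\gamma<1$, put
$$
a=\frac{1-\gamma}{C},\qquad b=\Bigl(\varepsilon+\frac{\gamma}{|t|}\Bigr)a.
$$
Then $a'=(\varepsilon-\gamma/|t|)a$ and $b'=(\varepsilon^2+\gamma(1-\gamma)/t^2)a$. Hence
$$
\mathcal Q=a\,(\zeta_1+\varepsilon\zeta_0)^2+\frac{\gamma a}{1-\gamma}\Bigl(\zeta_2+\frac{1-\gamma}{|t|}\zeta_0\Bigr)^2\ge0 .
$$
Since $b\ge\varepsilon(1-\gamma)/C$, condition (R) holds with $K=1/(\varepsilon(1-\gamma))$.

Conversely, assume (H) and fix $s>0$. For $t<-s/\varepsilon$, the function
$$
x(t)=\varepsilon t+s\log|t|
$$
is increasing and concave. Let $U$ be its inverse, which is convex, and take $\phi=-x$ and $v=0$. Then (H) reads
$$
\frac sK\int|t|^{\gamma-s-2}\,\frac{y^2}{\dot x^2}\,dt\le\int|t|^{\gamma-s}\,\frac{\dot y^2}{\dot x}\,dt .
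$$
Replace $y(t)$ by $y(t/L)$ and let $L\to\infty$. Since $\dot x\to\varepsilon$ at $-\infty$, we get
$$
\frac s{K\varepsilon}\int|t|^{\gamma-s-2}y^2\,dt\le\int|t|^{\gamma-s}\dot y^2\,dt\qquad\text{for all }y\in C_c^\infty(-\infty,0).
$$
The best constant in this classical Hardy inequality is $(1-\gamma+s)^2/4$. Therefore
$$
4s\le K\varepsilon\,(1-\gamma+s)^2\qquad\text{for all }s>0.
$$
For $\gamma>1$ this fails at $s=\gamma-1$. For $\gamma=1$ it fails for small $s$. For $\gamma<1$, the choice $s=1-\gamma$ gives $K\ge1/(\varepsilon(1-\gamma))$. ∎

**Corollary 4 lies outside Takakura's class.** Suppose that a triple $(\tilde C,\tilde D,\tilde S)$ as in (2) satisfied $\tilde C\ge C$ and $\tilde C+q\tilde D\le AC$ for some constant $A$. Then $\tilde C$ is comparable to $C$. Integrating twice, $\tilde S\tilde D$ is comparable to $C$ near $-\infty$. Hence
$$
\log(\tilde S\tilde D)+\varepsilon t=-\gamma\log|t|+O(1)\qquad(t\to-\infty).
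$$
The left side is concave by (2). A concave function that tends to $-\infty$ as $t\to-\infty$ does so at least linearly, so this is impossible.

## References

[B] Z. Błocki, *Suita conjecture and the Ohsawa–Takegoshi extension theorem*, Invent. Math. 193 (2013).

[BLL] T. Bloom, N. Levenberg, Yu. Lyubarskii, *A Hilbert lemniscate theorem in $\mathbb C^2$*, arXiv:math/0607574.

[D1] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982).

[D2] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[GM] N. Ghoussoub, A. Moradifam, *Bessel pairs and optimal Hardy and Hardy–Rellich inequalities*, Math. Ann. 349 (2011).

[GZ] Q. Guan, X. Zhou, *A solution of an $L^2$ extension problem with an optimal estimate and applications*, Ann. of Math. 181 (2015).

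[J] J. Jeong, *Skoda division theorem on compact Kähler manifolds for line bundles with singular hermitian metrics*, arXiv:2607.29669.

[LMNZ] Z. Li, X. Meng, J. Ning, X. Zhou, *A converse to the Skoda $L^2$ division theorem*, arXiv:2405.18713; part II, arXiv:2609.33300.

[OT] T. Ohsawa, K. Takegoshi, *On the extension of $L^2$ holomorphic functions*, Math. Z. 195 (1987).

[RZ] A. Rashkovskii, V. Zakharyuta, *Special polyhedra for Reinhardt domains*, arXiv:1109.6512.

[S1] H. Skoda, *Application des techniques $L^2$ à la théorie des idéaux d'une algèbre de fonctions holomorphes avec poids*, Ann. Sci. École Norm. Sup. 5 (1972).

[S2] H. Skoda, *Morphismes surjectifs de fibrés vectoriels semi-positifs*, Ann. Sci. École Norm. Sup. 11 (1978).

[T1] M. Takakura, *On the sharp $L^2$-estimates of Skoda division theorem*, arXiv:2505.05938.

[T2] M. Takakura, *A generalized $L^2$ division theorem and the strong openness property of multiplier ideal sheaves*, arXiv:2609.36420.

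[V] D. Varolin, *Division theorems and twisted complexes*, arXiv:math/0607327.
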